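# Optimal sup-norm inference without structural assumptions: linear estimators are minimax up to a sharp log log factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider estimating $N$ linear functionals in the maximum norm, in any Gaussian linear model and over any compact symmetric convex class. We prove that a linear estimator given by one convex program is minimax up to a factor $O(\log\log N)$, and that this order cannot be improved. The previous general factor was $O(\sqrt{\log N})$. Local entropy determines the minimax risk to the same accuracy. If the noise is only known to be sub-Gaussian, the factor is a universal constant. For function-on-function regression we obtain a simultaneous confidence band for the slope surface that is honest at every sample size. Its width is optimal up to $O(\log\log n)$, with no assumption on the eigenvalues or eigenfunctions of the unknown covariance.

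## 1. Introduction

Dette and Tang [1] argue that inference on the slope in functional linear regression should use the sup-norm. They construct bands around a penalised least squares estimator. Their coverage is asymptotic, and it requires the covariance and the penalty to be simultaneously diagonalisable with prescribed eigenvalue growth. Their optimality result concerns the prediction norm. For scalar responses, Imaizumi and Kato [2] give bands that cover the slope at most points, and Babii [3] gives honest but conservative bands around Tikhonov estimators.

These works leave open how narrow a simultaneous band can be, and which procedure attains that width. Conditionally on the predictors, this is a case of a general problem: estimate many linear functionals, uniformly, from Gaussian observations of a parameter in a convex set. The best results I know for that problem are the following.

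- **One functional.** Donoho [4] proved that affine estimators are minimax up to a constant for every convex class and every design. Armstrong and Kolesár [5] give optimal confidence intervals.
- **$N$ functionals.** Donoho's estimator with a union bound, or the coordinatewise design in [6, §3], is minimax up to $O(\sqrt{\log N})$. Sharper results need special structure, such as Hölder classes in white noise [7].
- **Other norms.** Juditsky and Nemirovski [6, 8] prove near-optimality of linear and polyhedral estimates when the class and the dual unit ball are both spectratopes. For Euclidean loss, local entropy determines the minimax rate over every bounded convex set (Neykov [9], following Le Cam and Birgé).

Theorems 1 and 2 give the sharp extension of Donoho's theorem to sup-norm loss over symmetric classes. Corollary 3 treats all norms. Theorem 4 and Corollary 5 address the question left by [1].

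The proof identifies the dual of the best linear estimator with a conditional mean of the noise, which carries at most $\log 2N$ nats of information. That information can be halved at a cost of the order of the minimax risk, so about $\log\log N$ steps exhaust it. Related ideas appear in recent work on Gaussian suprema: convex order in van Handel [10], and Gaussian channels in Zadik [11].

## 2. Results

### 2.1 The Gaussian model

Let $\mathcal H$ be $\mathbb R^d$ or $\ell^2$, with norm $|\cdot|$, and let $\xi$ have independent standard normal coordinates. Write $\|\cdot\|$ for the maximum norm on $\mathbb R^N$. Let $\mathcal K\subset\mathcal H\times\mathbb R^N$ be compact and convex, with $\mathcal K=-\mathcal K$. For an unknown $(\theta,v)\in\mathcal K$, we observe
$$Y=\theta+\xi$$
and estimate $v$. Taking $\mathcal K=\{(A\beta,B\beta):\beta\in K\}$ covers linear inverse problems. Define the minimax risk and radius by
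$$R=\inf_{\hat v}\sup_{\mathcal K}\mathbb E\|\hat v-v\|,\qquad \rho=\inf\Big\{r:\ \exists\,\hat v\ \text{ with }\ \inf_{\mathcal K}\mathbb P(\|\hat v-v\|\le r)\ge\tfrac12\Big\}.$$
Markov's inequality gives $\rho\le 2R$.

A linear estimator has the form $GY=(\langle g_t,Y\rangle)_{t\le N}$ with $g_t\in\mathcal H$. Let $R_{\rm lin}$ be the minimax risk among these. Put
$$b_t=\max_{\mathcal K}|v_t-\langle g_t,\theta\rangle|,\qquad \Phi(G)=\mathbb E\max_t\big(b_t+|\langle g_t,\xi\rangle|\big),\qquad \Lambda=\inf_G\Phi(G).\tag{1}$$
The function $\Phi$ is convex. The maximal risk of $GY$ is at most $\Phi(G)$, and is at least each of $\max_tb_t$ and $\mathbb E\|G\xi\|$. Hence
$$R\le R_{\rm lin}\le\Lambda\le2R_{\rm lin}.$$

For $u\ge1$, let
$$\mathcal K(u)=\{v:(\theta,v)\in\mathcal K\text{ for some }\theta\text{ with }|\theta|^2\le u\}.$$
Let $\gamma(u)$ be the infimum of the radii for which $\mathcal K(u)$ can be covered by at most $e^u$ balls.

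Call a random vector $\eta$ *sub-Gaussian* if $\mathbb Ee^{\langle g,\eta\rangle}\le e^{|g|^2/2}$ for all $g$. Let $R_{\rm sub}$ be the minimax risk when $\xi$ is replaced by noise with an unknown sub-Gaussian law.

**Theorem 1.** Let $L$ be the least positive integer with $2^{L+2}\ge\log 2N$. For every $\mathcal K$ as above:

(a) $\Lambda\le(12+2\log_2\log 2N)\,R$.

(b) $\sup_{u\ge1}\gamma(u)\le8\rho$ and $\Lambda\le10\sum_{k=0}^{L-1}\gamma(2^k)$. In particular, $\Lambda\le80L\rho$.

(c) $\Lambda/2\le R_{\rm sub}\le C\Lambda$ for a universal $C$, and linear estimators achieve the upper bound.

**Theorem 2.** There is a universal $c>0$ such that, for every $N\ge3$, some $\mathcal K$ has $R>0$ and
$$R_{\rm lin}\ge c\,(\log\log N)\,R.$$

So the largest possible value of $R_{\rm lin}/R$ has order exactly $\log\log N$.

**Corollary 3.** Let the target $v$ lie in $\mathbb R^p$, and define $R$ and $\gamma$ using an arbitrary norm on $\mathbb R^p$. Then
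$$\frac1{16}\sup_{u\ge1}\gamma(u)\ \le\ R\ \le\ 40\sum_{k=0}^{\lfloor\log_2p\rfloor}\gamma(2^k).$$

### 2.2 Function-on-function regression

We observe $(X_i,Y_i)_{i\le n}$, where
$$Y_i(t)=\int_0^1\beta(s,t)X_i(s)\,ds+\sigma\dot W_i(t).$$
The $X_i$ are i.i.d. in $L^2[0,1]$ with unknown law $P$. The $\dot W_i$ are independent Gaussian white noises, independent of the predictors. This is the Gaussian case of the model in [1].

The slope lies in a known compact symmetric convex set $K\subset C([0,1]^2)$, $K\ne\{0\}$. Sobolev, Hölder and Besov balls that embed compactly in the continuous functions are examples. If the elements of $K$ do not depend on $t$, the model is equivalent to scalar-on-function regression.

**The benchmark.** Let $\rho_n(P)$ be the minimax radius for $\beta$ in the sup-norm, defined like $\rho$, where estimators may depend on $P$. Suppose that a band has coverage at least $3/4$, and half-width at most $r$ with probability at least $3/4$, for every $\beta\in K$. Its centre then shows that $r\ge\rho_n(P)$.

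**The band.** Fix $\delta>0$. Partition the square into $N$ cells, with representatives $z_1,\dots,z_N$, so that every $\beta\in K$ oscillates by at most $\delta$ on each cell. Given the predictors, $Y/\sigma$ follows the model of §2.1, with
$$\theta(\beta)=\sigma^{-1}\Big(\int\beta(s,\cdot)X_i(s)\,ds\Big)_{i\le n},\qquad v(\beta)=(\beta(z_1),\dots,\beta(z_N)).$$
Choose $G$ with $\Phi(G)<\Lambda+\delta$. Taking the first such $G$ in a fixed countable dense set makes the choice measurable. Let $\hat\beta$ equal $(GY/\sigma)_j$ on cell $j$. Let $q_\alpha$ be the $(1-\alpha)$-quantile of $\max_j(b_j+|\langle g_j,\xi\rangle|)$. The band is
$$\hat\beta\pm\hat w,\qquad \hat w=q_\alpha+\delta.$$
It does not use $P$.

Write $\Gamma=\mathbb E\,X\otimes X$, $B=\max_K\|\beta\|_{L^2}$ and $c_\alpha=1+\sqrt{\pi\log(1/\alpha)}$.

**Theorem 4.**

(i) For every $n$, every value of the predictors and every $\beta\in K$,
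$$\mathbb P_\beta\big(\|\hat\beta-\beta\|_\infty\le\hat w\mid X_1,\dots,X_n\big)\ge1-\alpha.$$

(ii) Assume $\mathbb E\|X\|_{L^2}^2<\infty$ and the moment condition of [1, Assumption 4]:
$$\mathbb E\langle X,f\rangle^4\le\kappa\langle\Gamma f,f\rangle^2\quad\text{for all }f\in L^2.\tag{2}$$
Put $\lambda=\sigma^2/(nB^2)$, and suppose that
$$\operatorname{tr}\big[\Gamma(\Gamma+\lambda I)^{-1}\big]\le n/(1024\kappa).\tag{3}$$
Then, with probability at least $1-e^{-n/(128\kappa^2)}$,
$$\hat w\le c_\alpha\big(140\,L\,\rho_n(P)+2\delta\big).$$
Condition (3) holds automatically for all large $n$.

(iii) Assume also that $K$ is bounded in a Hölder space. Take $\delta=1/n$ and $N$ polynomial in $n$. For all large $n$, with the same probability,
$$\hat w\le C\,c_\alpha\,(\log\log n)\,\rho_n(P),$$
where $C$ is universal.

For the thin-plate class of [1] and finitely smoothing covariances, the same band loses only a constant.

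**Corollary 5.** Let $K$ be the unit ball of $H^m([0,1]^2)$, with $m\ge2$ an integer. In the setting of (iii), suppose there are an integer $r\ge1$ and a constant $A$ such that, for all $\varphi\in C_c^\infty(0,1)$ and $f\in L^2$,
$$|\langle\varphi,f\rangle|\le A\|\varphi^{(r)}\|_2\langle\Gamma f,f\rangle^{1/2},\qquad \langle\Gamma\varphi^{(r)},\varphi^{(r)}\rangle^{1/2}\le A\|\varphi\|_2.\tag{4}$$
Then
$$\rho_n(P)\asymp\Big(\frac{\log n}{n}\Big)^{\frac{m-1}{2m+2r}},$$
and $\hat w$ is at most a constant times this rate with probability tending to one.

Integration by parts shows that (4) holds for $(r-1)$-fold integrated Brownian motion.

## 3. Duality and information

Call $(U,\Theta,V)$ *admissible* if $U$ is a random variable defined jointly with $\xi$, the pair $(\Theta,V)\in\mathcal K$ is a function of $U$, and
$$\mathbb E[\langle g,\xi\rangle\mid U]=\langle g,\Theta\rangle\quad\text{for all }g\in\mathcal H.$$

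**Lemma 6.** $\Lambda$ is the maximum of $\mathbb E\|V\|$ over admissible triples. The maximum is attained with $U$ taking at most $2N$ values.

*Proof.* For any admissible triple and any $G$, conditional Jensen gives
$$\mathbb E\|V\|\le\mathbb E\|V-G\Theta+G\xi\|\le\Phi(G).$$

For the converse, use signed indices $j=(t,s)$ with $s=\pm1$, and write $v_j=sv_t$. For $g\in\mathcal H^{2N}$, put
$$\Psi(g)=\mathbb E\max_j\Big[\max_{\mathcal K}(v_j-\langle g_j,\theta\rangle)+\langle g_j,\xi\rangle\Big].$$
This function is convex. By the symmetry of $\mathcal K$ and $\xi$, it is invariant under $g_{t,s}\mapsto-g_{t,-s}$. Averaging therefore lets us restrict to $g_{t,s}=sg_t$, where $\Psi=\Phi$. Thus $\inf\Psi=\Lambda$.

Let $\mathcal D$ consist of the families $(p_j,\theta^j,v^j)_j$ in which the $p_j\ge0$ are functions of $\xi$ summing to one, and $(\theta^j,v^j)\in(\mathbb Ep_j)\mathcal K$. Viewing the $p_j$ in $L^2$, this is a closed bounded convex subset of a Hilbert space, so it is weakly compact. We have
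$$\Psi(g)=\max_{\mathcal D}\sum_j\Big(v^j_j-\langle g_j,\theta^j\rangle+\mathbb E\,p_j\langle g_j,\xi\rangle\Big).$$

The sum is affine and continuous in $g$, and affine and weakly continuous on $\mathcal D$. Sion's minimax theorem lets us exchange $\inf_g$ and $\max_{\mathcal D}$. The inner infimum is $-\infty$ unless
$$\langle g,\theta^j\rangle=\mathbb E\,p_j\langle g,\xi\rangle\quad\text{for all }j\text{ and all }g\in\mathcal H.$$
So some element of $\mathcal D$ satisfies these identities and has $\sum_jv^j_j=\Lambda$.

Draw $U$ with $\mathbb P(U=j\mid\xi)=p_j$. On $\{U=j\}$, set $(\Theta,V)=(\theta^j,v^j)/\mathbb Ep_j$. This triple is admissible, and $\mathbb E\|V\|\ge\mathbb EV_U=\Lambda$. ∎

Below, $I$ denotes mutual information and $H$ denotes Shannon entropy.

**Lemma 7.** Let $(U,\Theta,V)$ be admissible.

(a) $\mathbb E|\Theta|^2\le2I(U;\xi)$.

(b) Let $U'$ be a function of $U$ and of fresh independent randomness, and put $(\Theta',V')=\mathbb E[(\Theta,V)\mid U']$. Then $(U',\Theta',V')$ is admissible, and for every measurable $f$,
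$$\mathbb E\|V\|\le\mathbb E\|V'\|+2\,\mathbb E\|V-f(U')\|.$$

*Proof.* (a) This is the standard bound on a Gaussian mean shift by relative entropy. Let $\nu_U$ be the conditional law of $\xi$, and $\nu$ its unconditional law. The Donsker–Varadhan inequality gives
$$\langle g,\Theta\rangle-|g|^2/2\le\mathrm{KL}(\nu_U\,\|\,\nu).$$
Take the supremum over a countable dense set of $g$, then take expectations.

(b) Since $\mathcal K$ is closed and convex, $(\Theta',V')\in\mathcal K$. The tower property gives admissibility. Jensen's inequality gives $\mathbb E\|V'-f(U')\|\le\mathbb E\|V-f(U')\|$. Now apply the triangle inequality. ∎

In particular, the optimal triple of Lemma 6 satisfies
$$\mathbb E\|V\|=\Lambda,\qquad \mathbb E|\Theta|^2\le2\log2N.\tag{5}$$

We also need a form of Fano's argument that applies to random designs.

**Lemma 8.** Let an experiment $(P_a)$ be indexed by a symmetric convex set. Let the target $v(a)$ be linear with values in a normed space, and let $\rho$ be its minimax radius. Suppose $u\ge1$ and $\mathrm{KL}(P_{a/4}\|P_0)\le u/32$ for all $a$ in a subset $S$. Then, for every $\varepsilon>8\rho$, at most $e^u$ balls of radius $\varepsilon$ suffice to cover $v(S)$.

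*Proof.* Otherwise, there are $M=\lfloor e^u\rfloor+1\ge3$ points $a_j\in S$ whose targets are pairwise more than $\varepsilon$ apart. Since $\varepsilon/8>\rho$, there is an estimator for which the disjoint events
$$A_j=\{\|\hat v-v(a_j)/4\|\le\varepsilon/8\}$$
satisfy $P_{a_j/4}(A_j)\ge1/2$. For some $j$ we have $P_0(A_j)\le1/M$. Data processing gives
$$\frac u{32}\ge\frac12\log\frac{M^2}{4(M-1)}\ge\frac{\log M}{20}>\frac u{20},$$
a contradiction. The middle inequality is checked directly for $M=3,4$. For $M\ge5$ it follows from $M^2/(M-1)\ge M$. ∎

## 4. Proofs of Theorem 1 and Corollary 3

**Part (a).** Given an admissible triple, let
$$U'=\Theta/2+\xi',$$
where $\xi'$ is a fresh copy of $\xi$. By Lemma 7 and data processing,
$$\mathbb E|\Theta'|^2\le2I(U';\xi)\le2I(U';U)\le2\cdot\tfrac12\,\mathbb E|\Theta/2|^2=\tfrac14\mathbb E|\Theta|^2.$$
The last inequality bounds mutual information by the mean divergence from the law of $\xi'$.

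Conditionally on $U$, the variable $U'$ is an observation from the original experiment at the parameter $(\Theta,V)/2\in\mathcal K$. If $\hat v$ has maximal risk $R'$, then $\mathbb E\|V-2\hat v(U')\|\le2R'$. Letting $R'\downarrow R$ in Lemma 7(b) gives
$$\mathbb E\|V\|\le\mathbb E\|V'\|+4R.$$

Start from (5), and apply this step $k=\lceil\log_4(2\log2N)\rceil$ times. We reach an admissible triple with
$$\mathbb E|\Theta|^2\le1,\qquad \Lambda\le4kR+\mathbb E\|V\|.$$

To bound the last term, let $(\theta,v)\in\mathcal K$ with $|\theta|\le1/2$. The observation laws at $\pm\theta$ have total variation distance less than $1/2$. Adding the risks at $\pm(\theta,v)$ therefore gives $2R\ge\|v\|$. By scaling,
$$\|v\|\le2R(1+2|\theta|)\quad\text{throughout }\mathcal K.$$
Thus $\mathbb E\|V\|\le6R$. Finally, $4k+6\le12+2\log_2\log2N$.

**Part (b).** The bound $\gamma(u)\le8\rho$ is Lemma 8, since the relevant divergence equals $|\theta|^2/32$.

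For the upper bound, suppose an admissible triple has $\mathbb E|\Theta|^2\le16u$, with $u\ge1$. Put
$$J=1+\lfloor|\Theta|/\sqrt u\rfloor.$$
Then $\mathbb EJ\le5$ and $V/J\in\mathcal K(u)$. Comparison with a geometric distribution gives $H(J)\le1+\log\mathbb EJ<3$.

Cover $\mathcal K(u)$ by at most $e^u$ balls of radius $\varepsilon>\gamma(u)$. Let $Z$ be the centre of a ball containing $V/J$, and put $U'=(J,Z)$. Then $H(U')\le3+u\le4u$ and $\mathbb E\|V-JZ\|\le5\varepsilon$. Lemma 7 gives
$$\mathbb E|\Theta'|^2\le16(u/2),\qquad \mathbb E\|V\|\le\mathbb E\|V'\|+10\varepsilon.$$

The triple (5) satisfies the hypothesis with $u=2^{L-1}$. Apply the step at $u=2^{L-1},\dots,2$. The resulting triple has $\mathbb E|\Theta|^2\le16$. Defining $J$ with $u=1$, we get
$$\mathbb E\|V\|\le5\max_{v\in\mathcal K(1)}\|v\|\le10\gamma(1),$$
because two balls covering the segment $[-v,v]$ need radius at least $\|v\|/2$. Add the bounds and let each $\varepsilon$ decrease to $\gamma(u)$.

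**Part (c).** Talagrand's comparison theorem [12, §8.6] states that, for every sub-Gaussian $\eta$ and every finite family $(g_t)$,
$$\mathbb E\max_t|\langle g_t,\eta\rangle|\le C_0\,\mathbb E\max_t|\langle g_t,\xi\rangle|,\tag{6}$$
with $C_0$ universal. So the linear estimator $G$ has risk at most $(1+C_0)\Phi(G)$ under any sub-Gaussian noise.

For the lower bound, take the triple (5). By Jensen's inequality, $\Theta$ is sub-Gaussian. The observation $\Theta$ arises from parameter $0$ with noise $\Theta$. It also arises from the random parameter $(\Theta,V)$ with zero noise. For any estimator,
$$\Lambda=\mathbb E\|V\|\le\mathbb E\|\hat v(\Theta)\|+\mathbb E\|\hat v(\Theta)-V\|,$$
and each term on the right is at most its maximal risk. ∎

**Proof of Corollary 3.** The lower bound follows from Lemma 8 and $\rho\le2R$.

Denote the given norm by $\|\cdot\|_\circ$. A $1/2$-net of the dual unit sphere gives a linear map $F:\mathbb R^p\to\mathbb R^N$ with $N\le5^p$ and
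$$\tfrac12\|v\|_\circ\le\|Fv\|\le\|v\|_\circ.$$
Apply Theorem 1(b) to the target $Fv$. Its entropy numbers are at most $\gamma(u)$, and $L\le1+\lfloor\log_2p\rfloor$. If $\hat v$ minimises $\|GY-F\hat v\|$, then
$$\|\hat v-v\|_\circ\le4\|GY-Fv\|.$$
This proves the upper bound. ∎

By Theorem 1(c), the same estimator is minimax up to a universal constant, in every norm, when the noise has an unknown sub-Gaussian law.

## 5. Proof of Theorem 2

We place a signal on a tree of depth $M$. Mass at a node increases the energy of certain blocks observed at its ancestors. A chi-square test can detect this energy, but a linear estimator cannot use it.

Fix $M\ge2$, and put $n_k=2^{20(M+k)}$ for $0\le k\le M$. The root is at level $0$, and each node at level $k-1$ has $\lceil e^{n_k}\rceil$ children. The set $T_k$ of nodes at level $k$ satisfies $|T_k|\le e^{2n_k}$.

### Step 1: codes

For $1\le j<l\le M$, put $D_{l,j}=16\cdot4^jn_l$. We claim that there are unit vectors $u_{z,j}\in\mathbb R^{D_{l,j}}$, for $z\in T_l$, with two properties.

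- **(C1)** $|\langle u_{z,j},u_{z',j}\rangle|\le2^{-j}$ for distinct $z,z'\in T_l$.
- **(C2)** If $Z$ is a uniformly chosen child of any fixed node of $T_{l-1}$, then $\|\langle y,u_{Z,j}\rangle\|_{L^p}\le2\sqrt{p/n_l}$ for all unit $y$ and all even $p\ge2$.

Choose the vectors independently and uniformly from the normalised sign vectors. For fixed $(l,j)$, Hoeffding's inequality shows that (C1) fails with probability at most $2e^{4n_l-8n_l}$.

Property (C2) is trivial for $p>n_l$. Fix a parent and an even $p\le n_l$. The average of $u_{z,j}^{\otimes p}$ over its children has variance at most $e^{-n_l}$ in Hilbert–Schmidt norm. It is therefore within $e^{-n_l/4}$ of its mean, except with probability $e^{-n_l/2}$. When it is, Khintchine's inequality gives, for all unit $y$,
$$\mathbb E_Z\langle y,u_{Z,j}\rangle^p\le(p/D_{l,j})^{p/2}+e^{-n_l/4}\le2(p/n_l)^{p/2}.$$
Here we used $(p/n_l)^{p/2}\ge e^{-n_l/(2e)}$.

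The total failure probability is at most
$$\sum_{j<l}\big(2e^{-4n_l}+n_le^{2n_{l-1}-n_l/2}\big)<1.$$
This proves the claim.

### Step 2: the experiment

The parameter is $x=(x_w)$, indexed by the non-root nodes, subject to
$$\sum_{w\in T_k}|x_w|\le1\qquad(1\le k\le M).$$
The target $v(x)$ lists the sums $\sum_{k=1}^M\pm x_{w_k}$, over all root-to-leaf paths and all signs. Thus
$$\|v(x)\|=\max_{\text{paths}}\sum_k|x_{w_k}|.$$
The number of functionals satisfies $N\le2^Me^{2n_M}$, so $\log\log N\le29M$.

For $w\in T_k$ and $1\le j\le M-k$, let
$$h_{w,j}=\sum_{z\in T_{k+j},\ z\text{ below }w}x_zu_{z,j}.$$
The mean $\theta(x)$ consists of the scalars $\sqrt{n_k}\,x_w$ and the blocks $2^{-j}\sqrt{n_{k+j}}\,h_{w,j}$. Write $Y_w$ and $Y_{w,j}$ for the corresponding observations. The set $\mathcal K=\{(\theta(x),v(x))\}$ is compact, convex and symmetric.

### Step 3: $R\le6$

For $w\in T_k$ and $l=k+j$, define
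$$Q_{w,j}=4^j\big(|Y_{w,j}|^2-D_{l,j}\big)/n_l.$$
Call $w$ *flagged* if $Q_{w,j}>2\cdot4^{-j}$ for some $j$. For flagged $w$, let $\hat x_w$ be $Y_w/\sqrt{n_k}$ clipped to $[-1,1]$. For all other $w$, let $\hat x_w=0$. We estimate $v(x)$ by $v(\hat x)$.

Dropping the subscripts $(w,j)$, we have $|h|\le1$ and
$$Q-|h|^2=\frac{2^{j+1}\langle h,\xi\rangle}{\sqrt{n_l}}+\frac{4^j(|\xi|^2-D_{l,j})}{n_l}.$$
Take $y=3n_k\le D_{l,j}$. By the Gaussian tail bound and the chi-square bound [13, Lemma 1], with probability at least $1-4e^{-y}$,
$$|\langle h,\xi\rangle|\le\sqrt{2y},\qquad \big||\xi|^2-D_{l,j}\big|\le4\sqrt{D_{l,j}\,y}.$$
Since $\sqrt{n_k/n_l}=2^{-10j}$, these bounds imply
$$\big|Q_{w,j}-|h_{w,j}|^2\big|\le32\cdot8^j2^{-10j}\le4^{-j}.\tag{7}$$

Let $S$ be the deterministic set of nodes $w$ with $|h_{w,j}|>2^{-j}$ for some $j$. Since $\sum_{w\in T_k}|h_{w,j}|\le1$, we have $|S|\le M2^M$.

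Let $\mathcal E$ be the event that (7) holds for all $(w,j)$, and that $|\xi_w|\le\sqrt{n_k}/M$ for all $k$ and all $w\in S\cap T_k$. Then
$$\mathbb P(\mathcal E^c)\le4M^2e^{-n_1}+2M2^Me^{-n_1/(2M^2)}\le\frac1{2M}.$$

On $\mathcal E$, every flagged node lies in $S$, so its error is at most $1/M$. If $w$ is not flagged, then $|h_{w,j}|\le2\cdot2^{-j}$ for every $j$. By (C1), each descendant $z$ lying $j$ levels below $w$ then satisfies
$$|x_z|\le|\langle h_{w,j},u_{z,j}\rangle|+2^{-j}\le3\cdot2^{-j}.$$

Now consider any path on $\mathcal E$. Its flagged nodes contribute at most $1$ to the error. Its first unflagged node contributes at most $1$. Its later unflagged nodes contribute at most $\sum_j3\cdot2^{-j}\le3$. The loss is thus at most $5$ on $\mathcal E$, and it is always at most $2M$. Hence $R\le6$.

### Step 4: $R_{\rm lin}\ge cM$

Choose a uniform path $W_1,\dots,W_M$ and independent uniform signs $\varepsilon_l$. Let $x_{W_l}=\varepsilon_l$, with all other entries zero. Then $\|v(x)\|=M$ and
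$$\theta(x)=\sum_l\varepsilon_l\Delta_l,$$
where $\Delta_l$ is the mean produced by a unit mass at $W_l$.

The vector $\Delta_l$ lies in the coordinate subspace $E_l$ formed by the scalars at level $l$ and the blocks $(w,j)$ with $w\in T_{l-j}$. These subspaces are orthogonal. Given $W_1,\dots,W_{l-1}$, the blocks in which $\Delta_l$ is nonzero are fixed. So, conditionally on the past, (C2) gives, for $g\in E_l$ and even $p$,
$$\|\langle g,\Delta_l\rangle\|_{L^p}\le\sqrt{n_l}\,e^{-n_l/p}|g|+\sum_{j\ge1}2^{-j}\cdot2\sqrt p\,|g|\le3\sqrt p\,|g|.$$
The first term comes from the scalar coordinate, which is uniform among at least $e^{n_l}$ positions.

Using $(2r)!\ge r^rr!$, we obtain
$$\mathbb E\big[e^{\varepsilon_l\langle g,\Delta_l\rangle}\mid\text{past}\big]\le\sum_{r\ge0}\frac{(18r|g|^2)^r}{(2r)!}\le e^{18|g|^2}.$$
Iterating over $l$ shows that $\theta(x)/6$ is sub-Gaussian. By (6), every $G$ satisfies
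$$M\le\max_tb_t+\mathbb E\|G\theta(x)\|\le(1+6C_0)\Phi(G).$$
Thus $R_{\rm lin}\ge\Lambda/2\ge cM$.

For a given large $N$, take $M=\lfloor(\log\log N)/29\rfloor$ and pad the target with zeros. For bounded $N$, the theorem follows from $R_{\rm lin}\ge R$. ∎

## 6. Proofs for functional regression

Write
$$\|\beta\|_V^2=\int\langle\Gamma\beta(\cdot,t),\beta(\cdot,t)\rangle\,dt,\qquad K_n(u)=\{\beta\in K:n\|\beta\|_V^2\le\sigma^2u\}.$$
In the random-design experiment, $\mathrm{KL}(P_\beta\|P_0)=n\|\beta\|_V^2/(2\sigma^2)$. Lemma 8 therefore gives, for $u\ge1$:
$$K_n(u)\text{ is covered by at most }e^u\text{ sup-norm balls of any radius exceeding }8\rho_n(P).\tag{8}$$

We need only a one-sided bound on $\hat\Gamma=n^{-1}\sum_iX_i\otimes X_i$. The proof is a truncation version of the small-ball method [14].

**Lemma 9.** Under (2) and (3), $\Gamma\preceq2\hat\Gamma+\lambda I$ with probability at least $1-e^{-n/(128\kappa^2)}$.

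*Proof.* The inequality is trivial in directions $f$ with $\langle\Gamma f,f\rangle\le\lambda\|f\|_2^2$. By scaling, it suffices to prove $\langle\hat\Gamma f,f\rangle\ge1/2$ on
$$\mathcal F=\{f:\langle\Gamma f,f\rangle=1,\ \lambda\|f\|_2^2\le1\}.$$

Let $\psi(y)=\min(y^2,2\kappa)$. Since $y^2-\psi(y)\le y^4/(8\kappa)$, condition (2) gives $\mathbb E\psi(\langle X,f\rangle)\ge7/8$ on $\mathcal F$.

The function $\psi$ is $2\sqrt{2\kappa}$-Lipschitz, and $\langle(\Gamma+\lambda I)f,f\rangle\le2$ on $\mathcal F$. Let $d_\lambda$ be the trace in (3). Symmetrisation, contraction and Cauchy–Schwarz give
$$\mathbb E\sup_{f\in\mathcal F}\Big[\mathbb E\psi(\langle X,f\rangle)-\frac1n\sum_i\psi(\langle X_i,f\rangle)\Big]\le4\sqrt{2\kappa}\sqrt{\frac{2d_\lambda}n}\le\frac14.$$
Changing one observation changes the supremum by at most $2\kappa/n$. By the bounded differences inequality, the supremum is at most $3/8$ with the stated probability. Since $y^2\ge\psi(y)$, the lemma follows. ∎

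**Proof of Theorem 4.** For (i), the error at $z_j$ is at most $b_j+|\langle g_j,\xi\rangle|$. Passing to the whole cell adds at most $\delta$.

For (ii), note that $\Phi(G)\ge\sqrt{2/\pi}\max_j|g_j|$. Gaussian concentration gives
$$q_\alpha\le\Phi(G)+\max_j|g_j|\sqrt{2\log(1/\alpha)}\le c_\alpha\Phi(G).$$
Hence
$$\hat w\le c_\alpha(\Lambda+2\delta).\tag{9}$$

On the event of Lemma 9, apply the operator inequality to $\beta(\cdot,t)$ and integrate over $t$. This gives
$$n\|\beta\|_V^2/\sigma^2\le2|\theta(\beta)|^2+1\qquad(\beta\in K).\tag{10}$$
So $|\theta(\beta)|^2\le u$ and $u\ge1$ imply $\beta/\sqrt3\in K_n(u)$. By (8), the conditional experiment satisfies $\gamma(u)\le8\sqrt3\,\rho_n(P)$. Theorem 1(b) now gives $\Lambda\le140L\rho_n(P)$, and (9) proves the width bound.

If $\mu_j$ are the eigenvalues of $\Gamma$, then $\lambda d_\lambda\le\sum_j\min(\lambda,\mu_j)$. This tends to zero with $\lambda$, because $\Gamma$ has finite trace. Thus $d_\lambda=o(n)$, and (3) holds for large $n$.

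For (iii), we have $L\le2\log\log n$ for large $n$. Also, $K_n(1)$ contains a segment whose length has order $n^{-1/2}$. By (8), $\rho_n(P)\gtrsim n^{-1/2}$, so $\delta\le\rho_n(P)$ for large $n$. ∎

**Proof of Corollary 5.** Put $h=(\log n/n)^{1/(2m+2r)}$, and take $n$ large.

*Upper bound.* Choose $\varphi\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,m-1$. Every $z\in[0,1]^2$ is a corner of a square of side $h$ contained in $[0,1]^2$. Let $\varphi_1\otimes\varphi_2$ be the copy of $\varphi\otimes\varphi$ rescaled to that square, with origin $z$ and integral one.

The Bramble–Hilbert lemma and the first inequality in (4) give, for $\beta\in K$,
$$|\beta(z)-\langle\beta,\varphi_1\otimes\varphi_2\rangle|\lesssim h^{m-1},\qquad |\langle\beta,\varphi_1\otimes\varphi_2\rangle|\lesssim h^{-r-1}\|\beta\|_V.$$

Take $u=\log2N\lesssim\log n$. By (10), $|\theta(\beta)|^2\le u$ implies $\|\beta\|_V\lesssim h^{m+r}$. Therefore $\|v\|\lesssim h^{m-1}$ on $\mathcal K(u)$. For the triple (5), we have $V/(1+|\Theta|/\sqrt u)\in\mathcal K(u)$, so
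$$\Lambda\le(1+\sqrt2)\max_{v\in\mathcal K(u)}\|v\|\lesssim h^{m-1}.$$
By (9), $\hat w\lesssim h^{m-1}$ with probability tending to one. Taking $\alpha=1/4$ also gives $\rho_n(P)\lesssim h^{m-1}$.

*Lower bound.* Fix a nonzero $\psi\in C_c^\infty(0,1)$, and let
$$\beta_j(s,t)=c\,h^{m-1}\psi^{(r)}(s/h-j)\,\psi(t/h),\qquad 0\le j<\lfloor1/h\rfloor.$$
These functions have $H^m$-norm $O(c)$. By the second inequality in (4), $\|\beta_j\|_V=O(c\,h^{m+r})$.

For small $c$, they therefore lie in $K_n(u)$ with $u=\frac12\log(1/h)$. There are more than $e^u$ of them, and their pairwise sup-norm distances have order $h^{m-1}$. Now (8) gives $\rho_n(P)\gtrsim h^{m-1}$. ∎

## 7. Remarks

**Penalised least squares is not enough.** Let $a=(\log N)^{1/4}$, let $\theta\in\mathbb R^{N+1}$ satisfy $|\theta|\le a$, and put $v_t=\theta_0+\theta_t/a$. The estimator $\hat v_t=Y_0$ has risk at most $2$. Ridge regression, even with a separate penalty for each $t$, gives $\hat v_t=c_t(Y_0+Y_t/a)$. If some $c_t\le1/2$, its maximal bias is at least $a/2$. Otherwise its risk at zero is at least $\mathbb E\max_{1\le t\le N}|\xi_t|/(2a)$, which has order $a$. Ridge can therefore lose a power of $\log N$.

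**Other targets.** The proofs of Theorem 4(i) and (ii) use only that the target is linear in $\beta$, continuous on $K$, and approximated within $\delta$ by $N$ coordinates. They apply equally to derivatives, to prediction curves $\int\beta(s,\cdot)x_0(s)\,ds$, and to weighted sup-norms, which give bands of a prescribed shape.

**Relevant hypotheses.** For the hypothesis $\|\beta-\beta_*\|_\infty\le\Delta$ studied in [1], reject when $\|\hat\beta-\beta_*\|_\infty>\Delta+\hat w$. This test has level $\alpha$ at every $n$. Its conditional power is at least $1-\alpha$ when the true distance exceeds $\Delta+2\hat w$.

**Other errors.** Suppose the errors divided by $\sigma$ are independent and sub-Gaussian given the predictors. By (6) and Markov's inequality, the band remains honest with $q_\alpha$ replaced by $(1+C_0)\Phi(G)/\alpha$.

**Scope.** The class $K$ and the noise level are taken as known, and no adaptation to smoothness is claimed. Theorem 2 proves sharpness over all Gaussian linear models. It does not assert that the factor $\log\log n$ occurs for a fixed functional regression problem.
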